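\documentclass[12pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conjecture}{\indent \rm {\it Conjecture}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\renewcommand{\P}{{\mathbf{P}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\kod}{{\bar\kappa}}
\newcommand{\Lie}{\mathop{\mathrm{Lie}}\nolimits}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Aut}{\mathrm{Aut}}
\newenvironment{proof}{\par{\it Proof. }}{\hfill {\it Q.E.D.}\par\vskip3pt}
\numberwithin{equation}{section}

\title{Degeneracy of Holomorphic Curves of Moderate Growth without Properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
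\maketitle

\begin{abstract}
Noguchi, Winkelmann and Yamanoi proved that entire curves in a variety $X$
of positive log Kodaira dimension are algebraically degenerate if $X$ is
finite over a semi-abelian variety $A$. This fails for generically finite
morphisms which are not proper. We remove the properness for curves of finite
order: they are degenerate as soon as $\kod(X)$ exceeds an explicit integer
$e(A)$, which is zero unless $A$ maps onto $\C^*$ or onto the square of an
elliptic curve with complex multiplication. The bound is exact for every $A$.
For surfaces, and more generally when there are only finitely many infinite
fibers, finite order can be relaxed to $\log T_f(r)=o(r)$. This growth
condition is best possible.
\end{abstract}

\section{Introduction and main result}

An entire curve $f:\C\to X$ in a complex algebraic variety is called
{\it nondegenerate} if its image is Zariski dense, and {\it degenerate}
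otherwise. We write $\kod(X)$ for the log Kodaira dimension and $\bar q(X)$
for the log irregularity. Noguchi, Winkelmann and Yamanoi \cite{nwy07} proved
that all entire curves in $X$ are degenerate if $\kod(X)>0$ and $X$ has a
finite morphism $\pi$ onto a semi-abelian variety $A$.

By an example of Dethloff and Lu \cite{dl07}, this is false if $\pi$ is
generically finite but not proper. In that situation Lu and Winkelmann
\cite{lw12} showed that a nondegenerate curve forces $X$ to be special in the
sense of Campana, and Winkelmann \cite{w11} determined the surfaces which
occur. If $X$ is of log general type, Cadorel, Deng and Yamanoi \cite{cdy}
confine all nonconstant entire curves to one proper algebraic subset. These
results treat all entire curves at once. They therefore say nothing about the
special varieties with $0<\kod(X)<\dim X$ that do contain nondegenerate
curves. One such surface is obtained from a product of two elliptic curves by
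blowing up a point and removing the strict transform of a fiber
(cf.\ \cite{cdy} Example 3.6). This leaves the following question, which
\cite{dl07} studies for Brody curves in surfaces.

\smallskip
{\it Problem.} Let $\pi:X\to A$ be dominant and generically finite, and let
$\kod(X)>0$. Are the entire curves of slow growth in $X$ degenerate?
\smallskip

The answer depends on the arithmetic of $A$. For an imaginary quadratic field
$k$ with ring of integers $\O_k$ put $E_k=\C/\O_k$. Let $t$ and $m_k$ be the
largest integers for which there are surjective homomorphisms
$A\to(\C^*)^t$ and $A\to E_k^{m_k}$. For $A\neq 0$ we define
$$
e(A)=\min\Big\{\dim A-1,\;\; t+\sum_k\max\{m_k-1,0\}\Big\}.
$$
This number is invariant under isogenies. Recall that $f$ is of
{\it finite order} if $\log T_f(r)=O(\log r)$.

\medskip\noindent
{\bf Main Theorem }
{\it Let $\pi:X\to A$ be a dominant and generically finite morphism, not
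necessarily proper, from an algebraic variety to a semi-abelian variety.
If $\kod(X)>e(A)$, then every entire curve of finite order in $X$ is
degenerate.

Moreover, the bound is exact. For every $A$ and every integer $\kappa$ with
$0\leq\kappa\leq e(A)$ there is a birational morphism $X\to A$ such that $X$
is smooth, $\kod(X)=\kappa$, and $X$ contains a nondegenerate entire curve of
finite order.}

\begin{cor}\label{cor-alb}
Let $X$ be a smooth variety with $\kod(X)>0$ and $\bar q(X)\geq\dim X$.
Suppose that its quasi-Albanese variety has no quotient isomorphic to $\C^*$
or to $E_k\times E_k$. Then every entire curve of finite order in $X$ is
degenerate.
\end{cor}

Under an assumption which always holds for smooth surfaces, we also find the
optimal growth condition.

\begin{thm}\label{subexp}
In the Main Theorem let $X$ be smooth, and let only finitely many fibers of
$\pi$ be infinite. If $\kod(X)>e(A)$, then every entire curve $f:\C\to X$ with
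$\log T_f(r)=o(r)$ is degenerate. This is false with $O(r)$ in place of
$o(r)$, already for an abelian surface $A$.
\end{thm}

We expect that the assumption on the fibers is superfluous, but we have not
been able to remove it; see \S6. The theorem of \cite{nwy07}, which needs no
growth condition, is used here to reduce to birational $\pi$.

The heart of the proof is Theorem \ref{dense}: apart from arithmetic
exceptions, a nondegenerate curve of finite order in $A$ meets every prime
divisor in a Zariski dense set. For divisors with finite stabilizer this is due
to Corvaja and Noguchi \cite{cn12}, for curves of any growth. When the
stabilizer is infinite, the intersection points may be so few that they
disappear in the error term of the Second Main Theorem. We count them by the
o-minimal method of Pila and Zannier \cite{pz08}. In \S5 we give applications
to quasi-Albanese maps with fibers of any dimension and to complements of
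hypersurfaces. Theorem \ref{subexp} is proved in \S6 by adapting P\'olya's
argument \cite{p15} on integer-valued entire functions.

\section{Notation and preparation}

Varieties are irreducible and quasi-projective over $\C$, and $\kod$ is
computed on a desingularization. For Nevanlinna theory we refer to
\cite{nw14}. The order function $T_f(r)$ is taken in a projective
compactification. If $f:\C\to X$ is nondegenerate and $\pi:X\to Y$ is dominant,
then $T_{\pi\circ f}=O(T_f)$, and $T_{\pi\circ f}\asymp T_f$ if
$\dim X=\dim Y$. For a closed discrete set $S\subset\C$, let $n(r;S)$ be the
number of its points in $|z|\leq r$, and put
$$
N(r;S)=\int_1^r n(s;S)\frac{ds}{s}\leq n(r;S)\log r .
$$
The sign $||$ after an inequality means that it holds for all $r>1$ outside a
set of finite measure, which may depend on the parameters. We write $M(r,P)$
for the maximum of $|P|$ on $|z|\leq r$.

Let $A$ be a semi-abelian variety. A {\it coset} is a translate of a
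semi-abelian subvariety. For a closed algebraic subset $Z\subset A$, we write
$\St(Z)$ for the identity component of its stabilizer. Let $\Lambda$ be the
kernel of $\exp:\Lie A\to A$, with rational span $\Lambda_\Q$ and real span
$\Lambda_\R$. Let $L\cong(\C^*)^l$ be the maximal torus of $A$, and let
$\fa\subset\Lie L$ be the Lie algebra of $\R_{>0}^l$. Then
$$
\Lie A=\Lambda_\R\oplus\fa,\qquad \Lambda_\R\cap\Lie L=i\fa ,
$$
and $i\fa$ contains no complex line.

Every entire curve in $A$ is of the form $g=\exp P$ with $P:\C\to\Lie A$
holomorphic. By the log Bloch-Ochiai theorem \cite{n81}, the Zariski closure
of $g(\C)$ is a coset. So $g$ is nondegenerate if and only if $P$ is
nonconstant modulo $\Lie C$ for every semi-abelian subvariety $C\neq A$.

\begin{lem}\label{growth}
Let $g=\exp P$ be nonconstant.

{\rm (i)} We have $M(r,P)=O(T_g(2r))$ and $T_g(r)=O(M(r,P)^2)$. In
particular, $g$ is of finite order if and only if $P$ is a polynomial.

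{\rm (ii)} If $P$ is a polynomial of degree $d$ with leading coefficient $u$,
then $T_g(r)\geq cr^d$ for some $c>0$ and large $r$. If $u\notin\Lie L$, then
$T_g(r)\asymp r^{2d}$.
\end{lem}
\begin{proof}
Let $P_0$ be the image of $P$ in $\Lie(A/L)$ and $P_\fa$ its $\fa$-component.
Compactify $A$ as a $(\P^1)^l$-bundle over $A/L$. The boundary plus the
pull-back of a sufficiently ample divisor of $A/L$ is ample. Along $g$, a Weil
function of the boundary is comparable to $|P_\fa|$ up to bounded terms. The
First Main Theorem and Jensen's formula give
$$
1+T_g(r)\asymp 1+\int_0^{2\pi}\big(|P_0|^2+|P_\fa|\big)(re^{i\theta})\,d\theta
$$
(cf.\ \cite{nwy02} \S3). The kernel $i\fa$ of the projection
$P\mapsto(P_0,P_\fa)$ contains no complex line. This gives (ii), and shows that
$|P'|$ is bounded by a constant times the gradient of the harmonic map
$(P_0,P_\fa)$. Now (i) follows from Poisson's formula.
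\end{proof}

We use the Second Main Theorem in the following form.

\begin{thm}\label{smt}
{\rm (\cite{nwy08})} Let $g:\C\to A\neq0$ be nondegenerate.

{\rm (i)} Let $D\subset A$ be a reduced divisor with $\St(D)=0$. Then its
closure $\bar D$ in a suitable smooth compactification is big, and for every
$\epsilon>0$ the counting function truncated at level one satisfies
$N_1(r;g^*D)\geq(1-\epsilon)T_g(r;\O(\bar D))\ ||$.

{\rm (ii)} If $Z\subset A$ is algebraic of codimension at least two, then
$N(r;g^{-1}Z)\leq\epsilon T_g(r)\ ||$ for every $\epsilon>0$.
\end{thm}

In (i), let $S$ be the set of points of multiplicity one of $g^*D$. Since
$N(r;S)\geq 2N_1(r;g^*D)-N(r;g^*D)$, the First Main Theorem gives a constant
$c>0$ with
\begin{equation}\label{simple}
N(r;S)\geq c\,T_g(r)\ ||.
\end{equation}

\begin{lem}\label{reduce}
Let $\pi:X\to A$ be dominant and generically finite, where $X$ is smooth and
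contains a nondegenerate entire curve. Then $\pi$ is the composition of a
birational morphism $X\to A'$ and an isogeny $A'\to A$.
\end{lem}
\begin{proof}
Let $A'$ be the normalization of $A$ in the function field of $X$. It contains
a nondegenerate curve, so $\kod(A')=0$ by the Main Theorem of \cite{nwy07}. By
Kawamata \cite{k81} Theorem 26, $A'$ is a semi-abelian variety \'etale
over $A$.
\end{proof}

We recall four further results. The first two concern subvarieties and
analytic germs in $A$.

\begin{thm}\label{ueno}
{\rm (\cite{n81} Lemma 4.1, \cite{a94})} If $Z\subset A$ is a closed
subvariety with $\St(Z)=0$, then the union of the positive-dimensional cosets
contained in $Z$ is not Zariski dense in $Z$.
\end{thm}

We denote by $Z^\circ$ the complement in $Z$ of the Zariski closure of this
union.

\begin{thm}\label{ax}
{\rm (\cite{ax72}; see also \cite{ki09})} Let $x:(\C,0)\to\Lie A$ be a
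nonconstant holomorphic germ, and let $y+C$ be the smallest coset containing
the germ $\exp x$. Then the Zariski closure of $(x,\exp x)$ in
$\Lie A\times A$ has dimension at least $\dim C+1$.
\end{thm}

The other two count integer points. The first is the refinement by Habegger
and Pila of the Pila-Wilkie theorem \cite{pw06}. We state it for the structure
$\R_{\mathrm{an,exp}}$, which is o-minimal and has analytic cell decomposition
\cite{dm94}.

\begin{thm}\label{hp}
{\rm (\cite{hp16} Corollary 7.2)} Let ${\mathcal S}\subset\R^a\times\R^b$ be
definable in $\R_{\mathrm{an,exp}}$. Suppose that there is no real analytic
arc $(\lambda,x):(0,1)\to{\mathcal S}$ with $\lambda$ semi-algebraic and $x$
nonconstant. Then for every $\epsilon>0$ the points
$(\lambda,x)\in{\mathcal S}$ with $\lambda\in\Z^a$ and $|\lambda|\leq H$ have
only $O(H^\epsilon)$ distinct coordinates $x$.
\end{thm}

\begin{thm}\label{bp}
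{\rm (\cite{bp89})} An irreducible plane algebraic curve of degree
$d\geq2$ contains $O(H^{1/2+\epsilon})$ integer points of norm at most $H$.
The constant depends only on $d$ and $\epsilon>0$.
\end{thm}

The same bound holds for irreducible curves of bounded degree, other than
lines, in an affine space of any fixed dimension. Indeed, some projection of
such a curve to a coordinate plane has degree at least two.

\section{The counting}

In this section $\dim A=n\geq2$, and $g=\exp P$ is nondegenerate, with $P$ a
polynomial of degree $d$. The implied constants may depend on $g$.

\subsection{Points of a subvariety}

\begin{prop}\label{few}
Let $Z\subset A$ be a closed subvariety of codimension at least two with
$\St(Z)=0$. Then for every $\epsilon>0$ the set
$Z^\circ\cap g(\{|z|\leq r\})$ has $O(r^\epsilon)$ elements.
\end{prop}
\begin{proof}
Let ${\mathcal F}$ be the sum of $\fa$ and a fundamental parallelepiped for
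$\Lambda$ in $\Lambda_\R$. The restriction of $\exp$ to ${\mathcal F}$ is
surjective and definable in $\R_{\mathrm{an,exp}}$. The image $P(\C)$ is an
irreducible algebraic curve. Hence
$$
{\mathcal S}=\{(\lambda,x)\in\Lambda_\R\times{\mathcal F}:\
\exp x\in Z^\circ,\ \lambda+x\in P(\C)\}
$$
is definable. If $|z|\leq r$ and $g(z)\in Z^\circ$, then $P(z)=\lambda+x$ with
$(\lambda,x)\in{\mathcal S}$, $\lambda\in\Lambda$ and $|\lambda|=O(r^d)$. So it
suffices to verify the hypothesis of Theorem \ref{hp}.

Suppose that $(\lambda(s),x(s))$ is an arc as in that theorem, and extend
$\lambda$ and $x$ to holomorphic germs with values in $\Lie A$. The germ
$v=\lambda+x$ lies in $P(\C)$, and $\exp x$ lies in $Z^\circ$. The fields
$\C(\lambda)$ and $\C(v)$ generated by the coordinates of these germs have
transcendence degree at most one. Thus the Zariski closure of $(x,\exp x)$ has
dimension at most $2+\dim Z\leq n$. By Theorem \ref{ax}, the smallest coset
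$y+C$ containing $\exp x$ is different from $A$. Also $C\neq0$, since $x$ is
nonconstant.

As $g$ is nondegenerate, there is a linear form $\ell$ vanishing on $\Lie C$
such that $\ell\circ P$ is nonconstant. Then $\ell(x)$ is constant, so
$\ell(v)\in\C(\lambda)$. Since $\ell$ has finite fibers on $P(\C)$, the
coordinates of $v$ are algebraic over $\C(\lambda)$. Hence $\C(x)$ has
transcendence degree one. Applying Theorem \ref{ax} again, we find that
$\exp x$ is Zariski dense in $y+C$. So $y+C$ is contained in $Z$ and meets
$Z^\circ$, which is absurd.
\end{proof}

\subsection{Fibers of the curve}

The curve may pass through one point many times. We bound the number of
returns in two ways.

\begin{lem}\label{fiber}
Uniformly in $y\in A$ we have $n(r;g^{-1}(y))=O(r^{-1/3}\,T_g(r))$.
\end{lem}
\begin{proof}
We may assume that $y=g(z_0)$ with $|z_0|\leq r$. Put
$\Gamma=P(\C)-P(z_0)$, and let $u$ be the leading coefficient of $P$. Since
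$P$ is at most $d$ to one, it is enough to count the points of
$\Gamma\cap\Lambda$ of norm at most $H=O(r^d)$. We use Lemma \ref{growth} (ii)
in each of three cases.

(1) Let $\Gamma$ be a line, so that $\Gamma=\C u$. If $\Gamma\cap\Lambda=0$,
the claim follows from $T_g(r)\geq cr$. If $\Gamma\cap\Lambda$ had rank two,
or if it had rank one with $u\in\Lie L$, then $\exp\Gamma$ would be an
elliptic curve or a one-dimensional subtorus, and $g$ would be degenerate. In
the remaining case there are $O(r^d)$ points, while $T_g(r)\asymp r^{2d}$.

From now on $\Gamma$ is not a line. Then $d\geq2$, and $\Gamma$ contains no
real line segment, because it is an irreducible complex curve.

(2) Let $\Gamma\not\subset\Lambda_\R$. Then $\Gamma\cap\Lambda_\R$ is the image
under $P-P(z_0)$ of a proper real algebraic subset of $\C=\R^2$, given by
equations of degree at most $d$. Its Zariski closure in $\Lambda\otimes\C$
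consists of a bounded number of points and of irreducible curves of bounded
degree. None of these curves is a line, since $\Gamma$ contains no segment. By
Theorem \ref{bp} there are $O(H^{1/2+\epsilon})=O(r^{d-1/3})$ points, while
$T_g(r)\geq cr^d$.

(3) Let $\Gamma\subset\Lambda_\R$. Letting $z\to\infty$ in
$(P(z)-P(z_0))/|z|^d$ gives $\C u\subset\Lambda_\R$. Hence $u\notin\Lie L$ and
$T_g(r)\asymp r^{2d}$. Choose an integral coordinate on $\Lambda_\R$ which is
nonconstant on $\Gamma$. It takes $O(H)$ values at the points to be counted,
and the argument of (2) applies to each of its level sets in $\Gamma$. This
gives $O(H^{3/2+\epsilon})=O(r^{2d-1/3})$ points.
\end{proof}

Complex multiplication enters through the next lemma.

\begin{lem}\label{cm}
Suppose that $A$ is not isogenous to $E_k^n$ for any $k$. Then every fiber of
$g$ lies on a real algebraic curve in $\C=\R^2$, whose degree is bounded
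independently of the fiber.
\end{lem}
\begin{proof}
Consider the fiber through $z_0$, and put $\Gamma=P(\C)-P(z_0)$. If
$\Gamma\not\subset\Lambda_\R$, a real linear form vanishing on $\Lambda_\R$
but not on $\Gamma$ gives the required curve. So let
$\Gamma\subset\Lambda_\R$, and let $V$ be the Zariski closure of $\Gamma$ in
$\Lambda\otimes\C$. It is an irreducible surface of degree at most $d^2$.

Suppose that $V^\sigma\neq V$ for some $\sigma\in\Aut(\C)$. Then a polynomial
of degree at most $d^2$ vanishes on $V^\sigma$, hence on $V\cap\Lambda$, but
not on $V$. Pull it back by $P-P(z_0)$. The real or the imaginary part of the
result defines the required curve.

It remains to exclude that $V$ is invariant under $\Aut(\C)$. In that case the
real span of $\Gamma$ is a rational subspace of $\Lambda_\R$. It is also a
complex subspace of $\Lie A$, since a complex linear form whose real part
vanishes on $\Gamma$ vanishes on $\Gamma$. So it is the Lie algebra of a
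compact complex subtorus of $A$, which is algebraic by Chow's theorem. As $g$
is nondegenerate, $A$ is an abelian variety and $\Gamma$ spans $\Lie A$. In
particular $\Gamma$ is not a line.

Let $J$ be the complex structure of $\Lambda_\R=\Lie A$, and let
$\Lambda\otimes\C=W\oplus\overline W$ be its eigenspace decomposition.
Identifying $W$ with $\Lie A$, we have $V=\Gamma\times\overline\Gamma$. Regard
the tangent planes at smooth points of $V$ as vector subspaces. Each is the sum
of a tangent line of $\Gamma$ and a tangent line of $\overline\Gamma$. Since
$\Gamma$ is not a line, the lines which arise as the intersection of two
tangent planes are exactly these tangent lines. The Zariski closure of their
union has two irreducible components, which span $W$ and $\overline W$.

It follows that $\Aut(\C)$ permutes $W$ and $\overline W$, so that
$J^\sigma=\pm J$ for all $\sigma$. The ratios of the matrix entries of $J$ in a
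basis of $\Lambda$ are therefore rational. Thus $\theta J$ preserves
$\Lambda_\Q$ for some real $\theta\neq0$, and $\theta^2\in\Q$. Now
$\Lambda_\Q$ is a vector space over $k=\Q(i\theta)$, and a basis of it gives an
isogeny between $A$ and $E_k^n$. This contradicts the assumption.
\end{proof}

\section{Proof of the Main Theorem}

For a homomorphism $\chi$ from $A$ to a one-dimensional group, we regard the
differential $d\chi$ as a linear form on $\Lie A$.

\begin{thm}\label{dense}
Let $g=\exp P:\C\to A$ be nondegenerate and of finite order. Let $D\subset A$
be a prime divisor, and let $\chi:A\to G=A/\St(D)$ be the quotient map. Let $S$
be the set of points of multiplicity one of $g^*D$, and suppose that $g(S)$ is
not Zariski dense in $D$. Then $\dim A\geq2$, $\dim G=1$, the divisor $D$ is a
fiber of $\chi$, and one of the following holds:

{\rm (a)} $G\cong\C^*$;

{\rm (b)} $G$ is isogenous to some $E_k$, and there is a homomorphism
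$\psi:A\to E_k$ with $\deg(d\psi\circ P)>\deg(d\chi\circ P)$.
\end{thm}
\begin{proof}
(1) Put $T(r)=T_{\chi\circ g}(r)$. Call a closed discrete set $S'\subset\C$
{\it negligible} if $N(r;S')\leq\epsilon T(r)\ ||$ for every $\epsilon>0$.
Finite unions of negligible sets are negligible. The divisor $D$ is the
pull-back of $\chi(D)$, and $\St(\chi(D))=0$. So $S$ is not negligible, by
\eqref{simple} for $\chi\circ g$.

Hence there is a minimal closed algebraic subset $Z\subsetneq D$ such that
$g^{-1}Z$ is not negligible. It is nonempty and irreducible. By Theorem
\ref{smt} (ii) for $\chi\circ g$, the set $\chi(Z)$ is dense in $\chi(D)$. It
follows that $\St(Z)\subset\St(D)$. We may thus replace $A$, $D$, $Z$, $g$ by
their images modulo $\St(Z)$, which changes neither $G$ nor $T$. Then
$\St(Z)=0$, and $n=\dim A\geq2$ because $Z$ has codimension at least two. By
Theorem \ref{ueno} and the minimality of $Z$,
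\begin{equation}\label{notneg}
g^{-1}Z^\circ\ \mbox{ is not negligible.}
\end{equation}

(2) Suppose that $\dim G\geq2$. By Proposition \ref{few}, the curve $g$ passes
through $O(r^{1/6})$ points of $Z^\circ$ for $|z|\leq r$. By Lemma
\ref{fiber} for $\chi\circ g$, each of them has $O(r^{-1/3}T(r))$ preimages in
this disc. Therefore
$$
N(r;g^{-1}Z^\circ)=O(r^{-1/6}\,T(r)\log r),
$$
contrary to \eqref{notneg}. So $\dim G=1$, and $\chi(D)$ is a point.

(3) Suppose that $G$ is an elliptic curve. Put $p=d\chi\circ P$ and
$b=\deg p$, so that $T(r)\asymp r^{2b}$. The polynomial $p$ maps $g^{-1}D$ into
a translate of the period lattice of $G$.

Assume that $A$ is not isogenous to any $E_k^n$. By Lemma \ref{cm}, the image
under $p$ of each fiber of $g$ lies on a real algebraic curve of bounded
degree. Such a curve contains $O(r^b)$ points of the translated lattice of
modulus $O(r^b)$. Together with Proposition \ref{few} this gives
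$n(r;g^{-1}Z^\circ)=O(r^{b+1/2})$, contrary to \eqref{notneg}.

So $A$ is isogenous to some $E_k^n$, and $G$ to $E_k$. If $\deg P\leq b$, then
$T_g=O(T)$, and $g^{-1}Z$ is negligible by Theorem \ref{smt} (ii). Hence
$\deg P>b$, and one of the coordinates of an isogeny $A\to E_k^n$ can be taken
as $\psi$.
\end{proof}

\begin{cor}\label{bound}
Let $g=\exp P:\C\to A$ be nondegenerate and of finite order. Let
$\Delta\subset A$ be a reduced divisor such that $g(\C)\cap\Delta$ lies in an
algebraic subset of codimension at least two in $A$. Then
$\dim A/\St(\Delta)\leq e(A)$.
\end{cor}
\begin{proof}
By Theorem \ref{smt} we have $\St(\Delta)\neq0$, so
$\dim A/\St(\Delta)\leq\dim A-1$.

By Theorem \ref{dense}, each component $D_j$ of $\Delta$ is a fiber of a
homomorphism $\chi_j:A\to G_j$ of type (a) or (b). The dimension of
$A/\St(\Delta)$ is that of the complex span of the forms $d\chi_j$. Those of
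type (a) span a space of dimension at most $t$.

The differentials of all homomorphisms $A\to E_k$ span a complex vector space
$V_k$ of dimension $m_k$. Consider the indices $j$ for which $G_j$ is isogenous
to $E_k$, if there are any, and let $b$ be the largest of the degrees of the
corresponding polynomials $d\chi_j\circ P$. These forms $d\chi_j$ lie in
$$
\{\ell\in V_k:\ \deg(\ell\circ P)\leq b\},
$$
which is a proper subspace of $V_k$ by (b). So they span at most $m_k-1$
dimensions. Adding up, we get the claim.
\end{proof}

For a birational morphism $\pi:X\to A$, let $\Delta(\pi)$ be the union of the
finitely many prime divisors $D\subset A$ such that $\pi(X)\cap D$ is not
Zariski dense in $D$.

\begin{lem}\label{kod}
Let $X$ be smooth, let $\pi:X\to A$ be birational, and put
$\Delta=\Delta(\pi)$. Then $\kod(X)\leq\dim A/\St(\Delta)$, with equality if
all components of $\Delta$ are cosets.
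\end{lem}
\begin{proof}
By Zariski's Main Theorem, an open subset of $X$ maps isomorphically onto the
complement in $A\setminus\Delta$ of a set of codimension at least two. Hence
$\kod(X)\leq\kod(A\setminus\Delta)$. The nonempty fibers of
$A\setminus\Delta\to A/\St(\Delta)$ are semi-abelian varieties. So
$\kod(A\setminus\Delta)\leq\dim A/\St(\Delta)$ by Iitaka's easy addition
formula (\cite{i77} Theorem 4).

Now let the components of $\Delta$ be fibers $\chi_j^{-1}(a_j)$ of
homomorphisms onto one-dimensional groups $G_j$. Take a smooth
compactification $\bar X$, with simple normal crossing boundary $\partial X$,
on which each $\chi_j\circ\pi$ extends to a morphism $\bar\chi_j$ to the
completion of $G_j$. The divisor $\Theta=\sum_j\bar\chi_j^*(a_j)$ has Iitaka
dimension $\dim A/\St(\Delta)$. Let $\omega$ be an invariant volume form on
$A$. It suffices to show that $\pi^*\omega$, as a section of
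$K_{\bar X}+\partial X$, vanishes on every component $Y$ of $\Theta$.

If $Y\not\subset\partial X$, then $\pi$ contracts $Y\cap X$, by the definition
of $\Delta$. So the Jacobian of $\pi$ vanishes there. Let $Y\subset\partial X$,
and let $\bar\chi_j(Y)=a_j$. Near a general point of $Y$ we can write
$\pi^*\omega=ds\wedge\omega'$, where $\omega'$ is logarithmic and $s$ is the
pull-back of a local coordinate centered at $a_j$. Since $s$ vanishes on $Y$,
so does $ds$ as a section of $\Omega^1_{\bar X}(\log\partial X)$.
\end{proof}

\begin{lem}\label{lift}
Let $\Delta\subset A$ be a reduced divisor whose components are cosets, and
let $g:\C\to A$ be nondegenerate. Suppose that the multiplicities of
$g^*\Delta$ are bounded, and that $g(\C)\cap\Delta$ lies in a closed algebraic
set $Z\subset\Delta$ of codimension at least two in $A$. Then $g$ lifts to a
smooth variety $X$ with a birational morphism to $A$ and with
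$\kod(X)=\dim A/\St(\Delta)$.
\end{lem}
\begin{proof}
Let $\nu\geq1$ bound the multiplicities, and blow up the ideal sheaf
$I=I_\Delta+I_Z^\nu$. Let $X_0$ be the open subset of the blow-up on which $I$
and $I_\Delta$ generate the same ideal. Since $g^*I=g^*I_\Delta$, the curve
lifts to $X_0$, and hence to a desingularization $X$ of $X_0$. The image of
$\pi:X\to A$ contains $A\setminus\Delta$ and misses $\Delta\setminus Z$. So
$\Delta(\pi)=\Delta$, and Lemma \ref{kod} applies.
\end{proof}

\medskip
{\it Proof of the Main Theorem.} Let $f:\C\to X$ be nondegenerate and of
finite order. It lifts to a desingularization, so by Lemma \ref{reduce} we may
assume that $X$ is smooth and $\pi$ is birational. Corollary \ref{bound}
applies to $\pi\circ f$ and $\Delta(\pi)$. Together with Lemma \ref{kod} it
gives $\kod(X)\leq e(A)$. This proves the first assertion.

We turn to the examples. For $\kappa=0$ take $X=A$ and a Zariski dense
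one-parameter subgroup. Let $1\leq\kappa\leq e(A)$, and identify $\C^*$ with
$\C/\Z$. Choose surjections from $A$ onto the factors of
$(\C^*)^t\times\prod_kE_k^{m_k}$. Their product is surjective, since there are
no nonzero homomorphisms between distinct factors. For each $k$ with $m_k>0$
set aside one coordinate $\psi_k:A\to E_k$. Among the other coordinates choose
$\chi_1,\dots,\chi_\kappa$, numbered so that exactly the first $s$ have values
in $\C^*$.

Choose $u_1,\dots,u_\kappa\in\Lambda_\Q$ with $d\chi_i(u_j)=\delta_{ij}$ and
$d\psi_k(u_j)=0$. For $j\leq s$ we can take $u_j\in\Lie L$, because $L$ maps
onto $(\C^*)^t$ and trivially to every $E_k$. Let $\lambda_1,\dots,\lambda_m$
be a basis of the group $\Lambda\cap\bigcap_j\ker d\chi_j$. Put
$$
P(z)=\sum_{j=1}^\kappa z^{2^j}u_j+\sum_{i=1}^m z^{2^{\kappa+i}}\lambda_i,
\qquad g=\exp P,\qquad \Delta=\bigcup_{j=1}^\kappa\ker\chi_j .
$$
The coefficients of $P$ span $\Lie A$, so $g$ is nondegenerate. The
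multiplicities of $g^*\Delta$ are less than $2^{\kappa+1}$, and
$\dim A/\St(\Delta)=\kappa$.

Suppose that $g(z)\in\ker\chi_j$. If $j\leq s$, then $z^{2^j}\in\Z$, so all
higher powers of $z$ occurring in $P$ are integers as well. Hence $g(z)$ lies
in one of finitely many translates of the subtorus with Lie algebra
$\sum_{i<j}\C u_i$. Its dimension is $j-1\leq\dim A-2$. If $j>s$ and $\chi_j$
has values in $E_k$, then $z^{2^j}\in\O_k$. Hence $d\psi_k(P(z))\in\O_k$, and
$g(z)$ lies in $\ker\chi_j\cap\ker\psi_k$, which has codimension two. Now Lemma
\ref{lift} provides $X$. \hfill{\it Q.E.D.}

\medskip
Corollary \ref{cor-alb} follows. Indeed, if $X$ contains a nondegenerate curve,
then its quasi-Albanese map $X\to A$ is dominant by the log Bloch-Ochiai
theorem. It is then generically finite, and the assumption on the quotients
gives $e(A)=0$.

\medskip
{\it Remark.} The curves of finite order need not lie in a common proper
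algebraic subset, even modulo the Iitaka fibration. Let $E$ be an elliptic
curve without complex multiplication, so that $e(E\times E)=0$. Let $X$ be the
blow-up of $E\times E$ at the origin, minus the strict transform of
$\{0\}\times E$. Then $\kod(X)=1$, and the graph of multiplication by every
integer lifts to $X$.

\section{Applications}

Theorem \ref{dense} does not require the morphism to be generically finite,
and it detects multiple fibers as well as missing ones. For curves of finite
order we obtain the following refinement of the result of \cite{lw12} that the
orbifold base of the quasi-Albanese map is special.

\begin{thm}
Let $X$ be a smooth variety containing a nondegenerate entire curve $f$ of
finite order. Let $\alpha:X\to A\neq0$ be its quasi-Albanese map, and suppose
that $e(A)=0$. Then for every prime divisor $D\subset A$, the divisor
$\alpha^*D$ has a component of multiplicity one which dominates $D$.
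\end{thm}
\begin{proof}
The map $\alpha$ is dominant, so $g=\alpha\circ f$ is nondegenerate. If $z$ is
a point of multiplicity one of $g^*D$, then $f(z)$ lies on a component of
multiplicity one of $\alpha^*D$. Suppose that no such component dominates $D$.
Then Theorem \ref{dense} applies, and $\dim A\geq2$. In case (a) we have
$t\geq1$. In case (b) the forms $d\chi$ and $d\psi$ are independent, so
$m_k\geq2$. In both cases $e(A)>0$.
\end{proof}

Next we consider $n+1$ hypersurfaces in $\P^n$. The application in
\cite{nwy07} assumes that they are smooth and have normal crossings. Here they
may be singular and may have common points. Let $F_0,\dots,F_n$ be forms of
the same degree whose zero sets are distinct irreducible hypersurfaces. Put
$$
X=\P^n\setminus\{F_0\cdots F_n=0\},\qquad
\pi=(F_1/F_0,\dots,F_n/F_0):X\to(\C^*)^n .
$$

\begin{thm}\label{proj}
Suppose that there is a prime divisor $D\subset(\C^*)^n$, not a coset, in
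which $\pi(X)\cap D$ is not Zariski dense. Then every entire curve of finite
order in $X$ is degenerate.
\end{thm}
\begin{proof}
The functions $F_i/F_0$ are multiplicatively independent modulo constants, so
$\pi(X)$ lies in no proper coset. If $f$ were nondegenerate, then $\pi\circ f$
would be nondegenerate too. By Theorem \ref{dense}, $D$ would be a coset.
\end{proof}

{\it Example.} Consider the complement of three planes and a quadric in $\P^3$
given by
$$
X=\{(x,y,w)\in\C^3:\ xy\,(1+w(1+x+y))\neq0\}.
$$
The morphism $(x,y,w)\mapsto(x,y,1+w(1+x+y))$ to $(\C^*)^3$ is birational, and
it misses the general point of the divisor $1+x+y=0$. As in Theorem
\ref{proj}, all entire curves of finite order in $X$ are degenerate. On the
other hand, a device of Buzzard and Lu \cite{bl00} gives the surjective
holomorphic map
$$
\C^3\to X,\qquad
(a,b,c)\mapsto\Big(e^a,\ e^b,\ \frac{e^{c(1+e^a+e^b)}-1}{1+e^a+e^b}\Big).
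$$
So $X$ contains dense entire curves, necessarily of infinite order.

\section{The optimal growth condition}

We believe that finite order is not the natural limit of the Main Theorem.

\begin{conjecture}
Let $\pi:X\to A$ be dominant and generically finite, with $\kod(X)>e(A)$. Then
every entire curve $f:\C\to X$ with $\log T_f(r)=o(r)$ is degenerate.
\end{conjecture}

The method of \S3 does not reach this, because it needs $P(\C)$ to be
algebraic. In the situation of Theorem \ref{subexp} we can prove this
algebraicity. The argument combines P\'olya's finite differences with
Dirichlet's approximation theorem. To invert a function on large discs we use
the following form of Ahlfors' islands theorem (see \cite{b98}). Fix three
bounded discs in $\C$ with disjoint closures. Then the holomorphic functions
on the unit disc which map no subdomain biholomorphically onto one of them form
a normal family.

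\begin{prop}\label{polya}
Let $g=\exp P:\C\to A$ be nondegenerate with $\log T_g(r)=o(r)$. Suppose that
$g(\C)\cap D$ is finite for some prime divisor $D\subset A$. Then
$P=Q\circ p$, where $p$ is an entire function and $Q:\C\to\Lie A$ is a
polynomial.
\end{prop}
\begin{proof}
(1) Let $\chi:A\to G=A/\St(D)$ be the quotient map. Theorem \ref{smt} for
$\chi\circ g$ shows that $\dim G=1$. After a translation, $D=\ker\chi$.
Identify $\Lie G$ with $\C$ so that $1$ is a period, and put $p=d\chi\circ P$.
This function is nonconstant.

Enlarge $\Lambda$ to a lattice $\Lambda^+$ of full rank in the real vector
space $\Lie A$. Normalize the norm so that nonzero elements of $\Lambda^+$
have length at least one. By assumption there are $x_1,\dots,x_s\in\Lie A$
with
\begin{equation}\label{values}
p(z)\in\Z\quad\Longrightarrow\quad P(z)\in\{x_1,\dots,x_s\}+\Lambda^+ .
\end{equation}
Let $r$ be a large integer. Constants below are positive and independent of
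$r$. Put $d=d(r)=\lceil\log M(20r,P)\rceil$. Then $d\to\infty$, and $d=o(r)$ by
Lemma \ref{growth} (i).

(2) Apply the islands theorem to the discs of radius one about $0$ and $\pm3$.
The members of the normal family which have modulus at most one at the origin
are bounded by a constant $C_0$ on $|\zeta|\leq1/2$. Put
$$
R=R(r)=\lfloor M(r,p)/(2C_0)\rfloor .
$$
Then $R\geq cr$, and $R\geq cr^2$ unless $p$ is linear. The function
$p(2r\zeta)/R$ does not belong to the family. Hence $p$ has an inverse branch
$z(w)$ on a disc $|w-w_0|<R$, where $w_0\in\{0,\pm3R\}$, with values in
$|z|<2r$. Put
$$
\phi(w)=P(z(w_0+w)),\qquad |w|<R .
$$
Then $|\phi|\leq e^d$, and \eqref{values} applies to $\phi(j)$ for every
integer $j$ with $|j|<R$.

(3) By Dirichlet's theorem there is a positive integer $q=q(r)\leq C_1^d$ such
that each $qx_i$ is within $2^{-d-2}$ of $\Lambda^+$. For integers
$0\leq j\leq R/2$ we can therefore write
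$$
q\phi(j)=b_j+\theta_j,\qquad b_j\in\Lambda^+,\quad|\theta_j|\leq2^{-d-2},
$$
where $\theta_j$ takes at most $s$ values. Let $\delta$ be the forward
difference operator. For $0\leq j\leq R/2-d$, Cauchy's estimate gives
$$
|\delta^db_j|\leq q\max_{0\leq w\leq R/2}|\phi^{(d)}(w)|+\frac14
\leq\Big(\frac{2eC_1d}{R}\Big)^d+\frac14<1 .
$$
So $\delta^db_j=0$, and $b_j=B(j)$ for $0\leq j\leq R/2$, where
$$
B(w)=\sum_{i<d}\binom{w}{i}\,\delta^ib_0,\qquad
\delta^ib_0\in\Lambda^+,\quad|\delta^ib_0|\leq C_2^d .
$$
Some value $\theta$ is taken by $\theta_j$ at least $R/(2s)$ times. Put
$$
Q_r(w)=\frac{B(w-w_0)+\theta}{q}.
$$
Then the entire map $P-Q_r\circ p$ vanishes at no fewer than $R/(2s)$ distinct
points of $|z|<2r$.

(4) For $i<d$ we have $|\binom wi|\leq e^d(1+|w|/d)^d$. Hence
$$
\log M(20r,P-Q_r\circ p)\leq
C_3d+d\log\Big(1+\frac{M(20r,p)+3R}{d}\Big).
$$
The right side is $o(R)$. Indeed, if $p$ is linear, it is
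$O(d\log(r/d))=o(r)$. Otherwise it is $O(d^2)=o(r^2)$. A Blaschke factor of the
disc $|z|<20r$ whose zero lies in $|z|<2r$ has modulus less than $1/4$ on
$|z|\leq2r$. So the maximum principle gives, for large $r$,
\begin{equation}\label{small}
M(2r,P-Q_r\circ p)\leq e^{-R/(2s)} .
\end{equation}

(5) We compare $r$ and $r+1$. Substituting $z=z(w)$ in \eqref{small} for both
radii, we get
$$
|Q_r(w)-Q_{r+1}(w)|\leq2e^{-R/(2s)},\qquad |w-w_0|<R ,
$$
since $R(r+1)\geq R(r)$. At integers, the first difference of $Q_r-Q_{r+1}$
has values in $(q(r)q(r+1))^{-1}\Lambda^+$. As $q(r)q(r+1)=e^{o(R)}$, this
difference vanishes at more than $R$ integers. Its degree is $o(R)$, so
$Q_r-Q_{r+1}$ is constant.

Thus for large $r$ all the $Q_r$ agree up to additive constants. By
\eqref{small} they converge to a polynomial $Q$ with $P=Q\circ p$.
\end{proof}

\medskip
{\it Proof of Theorem \ref{subexp}.} Let $f$ be nondegenerate with
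$\log T_f(r)=o(r)$. By Lemma \ref{reduce} we may assume that $\pi$ is
birational. By Lemma \ref{kod} the divisor $\Delta=\Delta(\pi)$ is nonempty,
and so $\dim A\geq2$ by Picard's theorem. Near a point which is isolated in its
fiber, $\pi$ is an open immersion, so such a point does not map to $\Delta$.
The assumption on the fibers therefore implies that $\pi(X)\cap\Delta$ is
finite.

By Proposition \ref{polya} we have $\pi\circ f=(\exp Q)\circ p$ with a
polynomial $Q$. The curve $\exp Q$ is nondegenerate and of finite order. Its
image meets $\Delta$ in a finite set, because $p$ omits at most one value. By
Corollary \ref{bound} and Lemma \ref{kod} we get $\kod(X)\leq e(A)$, a
contradiction.

It remains to show that $o(r)$ cannot be replaced by $O(r)$. Let
$\eta=(3+\sqrt5)/2$ and
$$
E=\C/(\Z\log\eta+2\pi i\Z).
$$
Let $E'=\C/(\Z+\tau\Z)$ be an elliptic curve not isogenous to $E$. Then
$A=E\times E'$ has $e(A)=0$. Put
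$$
P(z)=(z,\ e^z+e^{-z}),\qquad g=\exp P .
$$
This curve is nondegenerate, and $\log T_g(r)=O(r)$ by Lemma \ref{growth}. It
meets $\Delta=\{0\}\times E'$ with multiplicity one, at the points
$z=j\log\eta+2\pi ij'$ with $j,j'\in\Z$. There
$e^z+e^{-z}=\eta^j+\eta^{-j}$ is an integer. Hence $g(\C)\cap\Delta$ is the
origin. By Lemma \ref{lift}, $g$ lifts to a smooth surface $X$ with
$\kod(X)=1>e(A)$. \hfill{\it Q.E.D.}

\end{document}
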